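\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\ALC}{A\text{-}\mathsf{LC}}
\newcommand{\RLC}{R\text{-}\mathsf{LC}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\piab}{\pi_1^{\mathrm{ab}}}
\newcommand{\inflation}{\rightarrowtail}
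\newcommand{\deflation}{\twoheadrightarrow}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\title[Locally compact modules and class field theory]{$K$-theory of locally compact modules and higher-dimensional class field theory}
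\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the algebraic $K$-theory spectrum of the exact category $\RLC$ of locally compact modules over a finitely generated commutative ring $R$ of any dimension, and more generally over a finite $R$-algebra. For $R$ itself, it is assembled from the $K$-theory of the finite and global residue fields of $R$ and of the local fields in which $R$ is unbounded. In particular, $K_1(\RLC)$ is the direct sum of Wiesend's id\`ele class group of $\Spec R$ and an explicit contribution of transcendental places.

For a regular domain $R$, we deduce that the continuous characters of finite order of $K_1(\RLC)$ are precisely the characters of the \'etale fundamental group of $\Spec R$. This holds in every characteristic, includes wild ramification, and involves neither a compactification nor a modulus.

The computation rests on (i) a structure theorem for locally compact modules, (ii) a description of the lattices in them, and (iii) the localization theorem for percolating subcategories.
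\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The locally compact modules over a discrete ring $A$ form an exact category $\ALC$, whose $K$-theory carries arithmetic information. Clausen \cite{Clausen} showed that the $K$-theory of locally compact abelian groups is the cofibre of $K(\bZ)\to K(\bR)$, and he used the first $K$-group of a category of locally compact modules as a uniform source for the Artin maps of class field theory. The $K$-theory of $\ALC$ has since been determined for rings of integers \cite{Braunling20}, for orders in semisimple $\bQ$-algebras \cite{Braunling19,BHR21}, and for number fields and semisimple $\bQ$-algebras \cite{AB,BHR24}. For finite fields, it is given by Saito's delooping theorem \cite{Saito}. All these rings belong to arithmetic of dimension at most one.

In \cite{HR}, Henrard and van Roosmalen proved that a percolating subcategory of an exact category gives rise to a Verdier localization sequence, and they applied this to the discrete and to the compact modules in $\ALC$, for an arbitrary ring $A$. These sequences alone do not determine the $K$-theory of $\ALC$. To our knowledge, it has not been computed for any finitely generated commutative ring of dimension at least two, such as $\bZ[x]$ or $\bF_p[x,y]$.

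In this paper, we compute it in all dimensions. Let $R$ be a finitely generated commutative ring. A \emph{place} $v$ of $R$ is a homomorphism $R\to F_v$ to a local field whose image is unbounded and generates a dense subfield (see definition \ref{def:place}). We write $\bK$ for non-connective $K$-theory. The following statement combines theorem \ref{thm:main} and corollary \ref{cor:main} in the text.

\begin{theorem}\label{intro:K}
Let $R$ be a finitely generated commutative ring and let $A$ be an $R$-algebra which is finitely generated as an $R$-module. There is a fibre sequence
\[\bK(\modd_{\leq 1}A)\to\bigoplus_v\bK\bigl(\modd (F_v\otimes_RA)\bigr)\to\bK(\ALC).\]
For $A=R$, this amounts to a fibre sequence
\[\bigoplus_{\dim R/\pp=1}\bK(\kappa(\pp))\to\bigoplus_v\bK(F_v)\oplus\bigoplus_{\dim R/\mm=0}\Sigma\bK(\kappa(\mm))\to\bK(\RLC).\]
\end{theorem}

Here, $\modd_{\leq1}A$ is the category of finitely generated $A$-modules whose support in $\Spec R$ has dimension at most one, and $\pp$ and $\mm$ are prime ideals. The case $R=\bZ$ recovers the sequence for orders in \cite{BHR21}. We now discuss the main steps of the proof and the consequences for class field theory.

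\subsection{The structure of locally compact modules}

We call a locally compact $A$-module a \emph{vector module} if, as an $R$-module, it is a finite iterated extension of fields $F_v$. For $A=R=\bZ$, these are the groups $\bR^n$. The main result of section \ref{sec:structure} is the following analogue of the Pontryagin--van Kampen theorem.

\begin{theorem}\label{intro:structure}
Let $R$ and $A$ be as above. Every locally compact $A$-module has a compact submodule $C$ and an open submodule $U\supseteq C$ such that $U/C$ is a vector module.
\end{theorem}

For rings of integers, such results are due to Levin \cite{Levin}. Our proof treats one generator of $R$ at a time, using Willis' idea of minimizing the displacement of a compact open subgroup \cite{Willis}; compare also the classification of contraction groups in \cite{GW}.

\subsection{Lattices and the localization sequence}

In section \ref{sec:lattices}, we show that, up to finite modules, the discrete submodules of vector modules are exactly the objects of $\modd_{\leq1}A$. This is the reason why only points and curves impose relations in theorem \ref{intro:K}.

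In section \ref{sec:localization}, we localize $\ALC$ at the Serre subcategory generated by the compact modules and the vector modules. As in \cite{Braunling20}, we then compare with a localization of the category of discrete modules. In dimension at least two, our subcategory need not be special filtering in the sense of \cite{Schlichting04}. It is percolating, so that the theorem of Henrard and van Roosmalen is available.

\subsection{The id\`ele class group}

Wiesend \cite{Wiesend} attached a class group $C(X)$ to an arithmetic scheme $X$, defined by generators and relations indexed by the closed points and the curves of $X$. In section \ref{sec:classgroup}, we show that this group appears in the $K$-theory of locally compact modules, whose definition mentions neither points nor curves. We call a place \emph{transcendental} if it does not factor through a curve.

\begin{theorem}\label{intro:K1}
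Let $R$ be a finitely generated commutative ring and let $X=\Spec R$. There is a canonical isomorphism
\[K_1(\RLC)\cong C(X)\oplus\bigoplus_{v\ \mathrm{transcendental}}F_v^\times.\]
\end{theorem}

\subsection{Application to class field theory}

A point $\varphi\in X(F)$ over a local field $F$ makes $F$ a locally compact $R$-module, and multiplication by $a\in F^\times$ defines a class $\langle\varphi,a\rangle\in K_1(\RLC)$. We call a character of $K_1(\RLC)$ \emph{continuous} if its value on $\langle\varphi,a\rangle$ is continuous in $a$ and locally constant in $\varphi\in X(\overline F)$; see definition \ref{def:continuous} for the precise meaning. In section \ref{sec:CFT}, we prove the following.

\begin{theorem}\label{intro:CFT}
Let $R$ be a regular finitely generated domain and let $X=\Spec R$.
\begin{enumerate}
\item There is a unique homomorphism $\rho\colon K_1(\RLC)\to\piab(X)$ such that $\rho\langle\varphi,a\rangle=\varphi_*\rec_F(a)$ for all $F$, $\varphi$ and $a$. Here, $\rec_F$ is the local Artin map.
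\item For every $m\geq1$, composition with $\rho$ identifies $H^1_{\textup{\'et}}(X,\bZ/m)$ with the group of continuous characters $K_1(\RLC)\to\bZ/m$.
\end{enumerate}
\end{theorem}

In characteristic zero, we deduce this from theorem \ref{intro:K1} and the theorem of Wiesend and Kerz--Schmidt \cite{Wiesend,KerzSchmidt}. In characteristic $p$, their theory is restricted to tame coverings, and $C(X)$ with its usual topology has too many wild characters (see remark \ref{rem:wild}). The known descriptions of wild coverings use a compactification and bound the ramification by a modulus \cite{KatoSaito,KerzSaito,BKS}. We show instead that continuity on compact sets of local points, the transcendental ones included, already controls the wild ramification (proposition \ref{prop:trivialize}). We then conclude by a theorem of Drinfeld \cite{Drinfeld}.

All our results concern finitely generated rings and the exact category $\ALC$. We make no claim about the category of $R$-module objects in the derived category of locally compact groups, which is the variant used in \cite{Clausen}.

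\section{Preliminaries}

Throughout, $R$ is a commutative ring which is finitely generated over $\bZ$, and $A$ is an $R$-algebra which is finitely generated as an $R$-module. Both are discrete. Modules are Hausdorff left modules and belong to a fixed universe.

\subsection{Locally compact modules}

We abbreviate $\ALC$ to $\LC$. This is an exact category in which the inflations are the closed embeddings and the deflations are the open surjections (see \cite[\S5.3]{HR}). We write $\CC$ and $\DD$ for the full subcategories of compact and of discrete modules, and we put $\MM=\modd_{\leq1}A\subseteq\DD$. We will use the following standard facts (see \cite{HewittRoss}).
\begin{enumerate}
\item Every locally compact abelian group is isomorphic to $\bR^n\times H$, where $H$ has a compact open subgroup.
\item A morphism is proper if and only if it has compact kernel and closed image and is open onto its image. In particular, a proper injection is an inflation. If $f\colon M\to M'$ is proper, then so is $(f,g)\colon M\to M'\oplus M''$, for every morphism $g$.
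\item The map $M\to bM$ to the Bohr compactification is an injective morphism to a compact module. The functor $b\colon\DD\to\CC$ is exact.
\end{enumerate}

\subsection{Localizations of exact categories}

Let $\bE$ be a localizing invariant, such as $\bK$. As in \cite[\S8.3]{HR}, it is evaluated on a (one-sided) exact category through the bounded derived $\infty$-category. It is additive on conflations of exact functors. Countable sums and countable products give Eilenberg swindles, so that
\begin{equation}\label{eq:swindle}\bE(\DD)=0\quad\text{and}\quad\bE(\CC)=0.\end{equation}

Let $\cA$ be an inflation-percolating subcategory of an exact category $\EE$, that is, a subcategory satisfying the duals of the axioms \textbf{P1}--\textbf{P4} of \cite[\S4.1]{HR}. The quotient $\EE/\cA$ is obtained by inverting the inflations with cokernel in $\cA$ and the deflations with kernel in $\cA$. It is inflation-exact, and $\EE\to\EE/\cA$ is universal among exact functors that vanish on $\cA$ (see \cite{HRa}).

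\begin{theorem}[{\cite[theorem 1.7 and \S8.3]{HR}}]\label{thm:HR}
Let $\cA\subseteq\EE$ be inflation-percolating. If $\Db(\cA)\to\Db(\EE)$ is fully faithful, then $\bE(\cA)\to\bE(\EE)\to\bE(\EE/\cA)$ is a fibre sequence.
\end{theorem}

\begin{lemma}\label{lem:percolating}
Let $\EE$ be $\LC$ or $\DD$, and let $\cA\subseteq\EE$ be a Serre subcategory. Assume that every morphism $N\to M$ with $N\in\cA$ factors through a closed submodule of $M$ which lies in $\cA$. Then $\cA$ is inflation-percolating.
\end{lemma}

\begin{proof}
The assumptions are the duals of \textbf{P1} and \textbf{P2}. If a composition $T\to Y\deflation Z$ factors through $\cA$, then it factors through an inflation $N\inflation Z$ with $N\in\cA$. The pullback of $Y\deflation Z$ along this inflation is the square required by the dual of \textbf{P3}.

For the dual of \textbf{P4}, let $f\colon T\to M$ factor through $\cA$ and let $g$ be a deflation with $gf=0$. Then $f$ lands in a closed submodule $N\in\cA$ of $M$. Hence, $T\to\ker g$ factors through $N\cap\ker g$. This is a closed submodule of $N$, and therefore lies in $\cA$.
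\end{proof}

We verify full faithfulness using Keller's criterion.

\begin{proposition}[{\cite[theorem 12.1]{Keller}}]\label{prop:Keller}
Let $\cA$ be an extension-closed subcategory of an exact category $\EE$. The functor $\Db(\cA)\to\Db(\EE)$ is fully faithful if one of the following conditions holds.
\begin{enumerate}
\item For every inflation $N\inflation M$ with $N\in\cA$, there is a morphism $M\to N'$ such that $N\to N'$ is an inflation of $\cA$.
\item For every deflation $M\deflation N$ with $N\in\cA$, there is a morphism $N'\to M$ such that $N'\to N$ is a deflation of $\cA$.
\end{enumerate}
\end{proposition}

Recall also that noetherian abelian categories have no negative $K$-groups \cite{Schlichting06}. For these categories, Quillen's d\'evissage and localization theorems \cite{Quillen} therefore apply to $\bK$.

\subsection{Places}

A \emph{local field} is a non-discrete locally compact field; this includes $\bR$ and $\bC$.

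\begin{definition}\label{def:place}
A \emph{place} $v$ of $R$ consists of a prime ideal $\pp_v$ and an equivalence class of nontrivial absolute values on the residue field $\kappa(\pp_v)$, such that the completion $F_v$ is a local field and the image of $R$ in $F_v$ is unbounded. We write $v\mid\pp$ if $\pp_v=\pp$. The place is \emph{algebraic} if $\dim R/\pp_v=1$, and \emph{transcendental} otherwise.
\end{definition}

The ring $R/\pp_v$ is infinite, so $\pp_v$ is not maximal. If $\dim R/\pp=1$, then $\kappa(\pp)$ is a global field and the set $S$ of places $v\mid\pp$ is finite and non-empty. In this case, $R/\pp$ has finite index in its normalization, which is the ring of $S$-integers. Recall that the $S$-integers are discrete and cocompact in $\prod_{v\in S}F_v$.

\begin{example}
The places of $\bZ[x]$ are given by the complex numbers up to conjugation, by the Galois orbits of elements $a\in\overline{\bQ}_p$ with $|a|>1$, and by the maps $\bZ[x]\to\bF_p((x^{-1}))$.
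\end{example}

\section{The structure of locally compact modules}\label{sec:structure}

In this section, we introduce the category of vector modules and prove theorem \ref{intro:structure}.

\subsection{Vector modules}

\begin{definition}
An object of $\LC$ is a \emph{vector module} if it has a finite filtration by closed $R$-submodules whose quotients are isomorphic to fields $F_v$, for places $v$ of $R$. We write $\VV\subseteq\LC$ for the full subcategory of vector modules.
\end{definition}

\begin{proposition}\label{prop:vector}
\begin{enumerate}
\item The subcategory $\VV$ is closed under kernels, cokernels and extensions, and all its morphisms are admissible in $\LC$. It is an abelian category whose objects have finite length.
\item A vector module has no proper open submodule and no nonzero compact submodule.
\item There is an equivalence $\bigoplus_v\bK(\modd(F_v\otimes_RA))\simeq\bK(\VV)$.
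\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\colon F_v\to F_w$ be a nonzero morphism in $\RLC$. An element of $R$ acts on each of these fields either by zero or bijectively, so $\pp_v=\pp_w$ and $f$ is linear over $\kappa(\pp_v)$. By density, $f(1)\neq0$. If $a\in\kappa(\pp_v)$ and $|a|_v<1$, then $a^nf(1)=f(a^n)$ tends to zero, so $|a|_w<1$. Hence $v=w$, and $f$ is multiplication by $f(1)$.

The modules $F_v$ are thus pairwise orthogonal and their endomorphism rings are fields. In an abelian category, the extension closure of such a family is an exact abelian subcategory with the given family as its simple objects \cite[1.2]{Ringel}. We apply this after embedding $\RLC$ as an extension-closed subcategory of an abelian category. This proves (1) for $A=R$. The general case follows, since kernels and cokernels are computed on the underlying $R$-modules.

Statement (2) holds for $F_v$ because $R$ is unbounded in $F_v$, and it is inherited by extensions.

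By the first paragraph, the vector modules which are semisimple as vector modules over $R$ form the category $\bigoplus_v\modd(F_v\otimes_RA)$. The socle filtration over $R$ is stable under $A$. Hence, (3) follows by d\'evissage.
\end{proof}

To construct vector modules, we use the ring $\bL=\bZ[[t]][t^{-1}]$. It is a one-dimensional noetherian domain, and it is flat over the polynomial ring $\bZ[\xi]$ via $\xi\mapsto t^{-1}$.

Let $V$ be an $\bL$-module of finite length, and let $L\subseteq V$ be a finitely generated $\bZ[[t]]$-submodule with $L[t^{-1}]=V$. As $L$ is killed by a power series with nonzero constant term, the group $L/tL$ is finite and $L=\varprojlim L/t^jL$ is profinite. The subgroups $t^jL$ define a locally compact topology on $V$ which does not depend on $L$. For these topologies, $\bL$-linear maps are continuous and short exact sequences are conflations.

\begin{definition}
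Let $x\in R$ and consider $R$ as a $\bZ[\xi]$-algebra via $\xi\mapsto x$. An \emph{$x$-expanding module} is a module over $\bL\otimes_{\bZ[\xi]}A$ which has finite length over $\bL$, endowed with the above topology. A \emph{real module} is an object of $\LC$ whose underlying group is $\bR^n$, for some $n$.
\end{definition}

\begin{lemma}\label{lem:examples}
Real modules and $x$-expanding modules are vector modules.
\end{lemma}

\begin{proof}
For a real module, take a composition series over $\bR\otimes_\bZ R$. Its factors are residue fields of this ring, isomorphic to $\bR$ or $\bC$, and these define places of $R$.

For an $x$-expanding module, take a composition series over $\bL\otimes_{\bZ[\xi]}R$. Each factor is a residue field $F$ of this ring and has finite length over $\bL$. For $L\subseteq F$ as above, we have $L\cdot L\subseteq t^{-n}L$ for some $n$. Hence, multiplication is continuous, and the geometric series shows that inversion is continuous. As $t^j\to0$, the field $F$ is not discrete and the powers of $x$ are unbounded. The closure of the subfield generated by $R$ contains the image of $\bL$, and so equals $F$.
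\end{proof}

\subsection{Splitting off vector modules}

A \emph{core} of $M\in\LC$ is a subquotient $U/C$, where $U$ is an open submodule and $C\subseteq U$ is a compact submodule. A core of a core of $M$ is again a core of $M$.

\begin{lemma}\label{lem:real}
Every $M\in\LC$ has a core $V\oplus T$, where $V$ is a real module and $T$ has a compact open subgroup.
\end{lemma}

\begin{proof}
Write $M=\bR^n\times H$ as a group, where $H$ has a compact open subgroup. The identity component $M^0=\bR^n\times H^0$ is a submodule, and so is the union $M^b$ of all compact subgroups. The latter is an open subgroup of $H$. Hence, $U=M^0+M^b$ is open, $C=M^0\cap M^b=H^0$ is compact, and $U/C=M^0/C\oplus M^b/C$ has the required form.
\end{proof}

We say that $x\in R$ is \emph{bounded} on $T\in\LC$ if every compact subset of $T$ lies in a compact $x$-stable subgroup. This property passes to closed submodules and to quotients, and so does the existence of a compact open subgroup.

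\begin{proposition}\label{prop:onevariable}
Let $T\in\LC$ have a compact open subgroup and let $x\in R$. Then $T$ has a core $V\oplus T'$, where $V$ is $x$-expanding and $x$ is bounded on $T'$.
\end{proposition}

\begin{proof}
We first use only the action of $x$. For a compact open subgroup $L$, the index
\[s(L)=[L+xL:L]=[L:L\cap x^{-1}L]\]
is finite. Choose $L_0$ such that $s=s(L_0)$ is minimal. Put $L_{j+1}=L_j+xL_j$ for $j\geq0$ and $L_{j-1}=L_j\cap x^{-1}L_j$ for $j\leq0$. These are compact open subgroups, and the map
\[x\colon L_j/L_{j-1}\to L_{j+1}/L_j\]
is injective for $j\leq0$ and surjective for $j\geq0$. All these quotients therefore have order at most $s$. The order of each of them is $s(L_j)$ for some $j$, and is thus at least $s$. Hence, all the displayed maps are bijective.

The compact group $C_0=\bigcap_jL_j$ and the open group $U_0=\bigcup_jL_j$ are $x$-stable. Put $V=U_0/C_0$. Since $L_j/C_0=\varprojlim_iL_j/L_i$, the map $x\colon L_j/C_0\to L_{j+1}/C_0$ is bijective. Thus $x$ is an automorphism of $V$; we call its inverse $t$. The group $L=L_0/C_0$ is $t$-adically complete and $L/tL$ is finite, so $L$ is a finitely generated torsion module over $\bZ[[t]]$. It follows that $V$ is an $\bL$-module of finite length with its natural topology. In particular, $V$ has no nonzero compact $x$-stable subgroup and no proper open $x$-stable subgroup.

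The groups $C_0$ and $U_0$ need not be submodules. Let $T^b$ be the union of all compact $x$-stable subgroups of $T$, and let $T^c$ be the intersection of all open $x$-stable subgroups. Since $A$ commutes with $x$, both are submodules.

By the properties of $V$, we have $T^b\cap U_0=C_0$. Hence, $T^b$ is closed and contains $C_0$ as an open subgroup. A compact subset of $T^b$ meets only finitely many cosets of $C_0$, so $x$ is bounded on $T^b$.

Every open $x$-stable subgroup $U'\subseteq U_0$ maps onto $V$. For $u\in U_0$, the sets $(u+C_0)\cap U'$ thus form a filtered family of non-empty compact sets. Their intersection is non-empty, so $T^c+C_0=U_0$.

It follows that $U=T^c+T^b$ is open and that $C=T^c\cap T^b=T^c\cap C_0$ is compact. The addition $T^c\oplus T^b\to U$ is open, since its restriction $T^c\oplus C_0\to U_0$ is a proper surjection. Hence $U/C\cong T^c/C\oplus T^b/C$. Finally, $T^c/C\cong V$, and $A$ acts on this group by continuous maps which commute with $t$. Such maps are $\bL$-linear, so $T^c/C$ is $x$-expanding.
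\end{proof}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of theorem \ref{intro:structure}]
Let $x_1,\dots,x_n$ generate the ring $R$. Apply lemma \ref{lem:real}, and then apply proposition \ref{prop:onevariable} to the second summand for $x_1,\dots,x_n$ in turn. We obtain a core $V\oplus T$, where $V$ is a vector module by lemma \ref{lem:examples}, the module $T$ has a compact open subgroup $L$, and all $x_i$ are bounded on $T$.

The group $\bZ[x_1]L$ is open and lies in a compact group, so it is compact. Repeating this argument, we see that $RL$ is compact. As $A$ is finite over $R$, the open submodule $AL$ is compact as well. Hence, $V=(V\oplus AL)/AL$ is a core.
\end{proof}

\begin{corollary}\label{cor:normalform}
\begin{enumerate}
\item For any non-archimedean places $v_1,\dots,v_r$ of $R$, there is an $x\in R$ with $|x|_{v_i}>1$ for all $i$.
\item Every vector module is the direct sum of a real module and an $x$-expanding module, for some $x\in R$.
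\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $x$ works for $v_1,\dots,v_{r-1}$ and that $|x|_{v_r}\leq1$. Choose $y\in R$ with $|y|_{v_r}>1$. Then $x^n+y$ works for $v_1,\dots,v_r$ when $n$ is large. This proves (1).

For (2), apply (1) to the non-archimedean places occurring in the given module $V$. The only core of $V$ is $V$ itself, by proposition \ref{prop:vector}. Hence, lemma \ref{lem:real} and proposition \ref{prop:onevariable} write $V$ as the sum of a real module, an $x$-expanding module, and a module $T'$ on which $x$ is bounded. The summand $T'$ is a vector module, and $x$ is not bounded on any composition factor $F_v$ of $V$. Thus $T'=0$.
\end{proof}

\section{Lattices in vector modules}\label{sec:lattices}

We now relate the category $\VV$ to the category $\MM$ of finitely generated modules of dimension at most one. It is convenient to enlarge $\VV$ by the compact modules first.

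\subsection{Compact-by-vector modules}

Let $\GG\subseteq\LC$ consist of the modules $G$ which have a compact submodule $C(G)$ such that $V(G)=G/C(G)$ is a vector module. By proposition \ref{prop:vector}, $C(G)$ is the largest compact submodule of $G$, so $C(G)$ and $V(G)$ are functorial. Theorem \ref{intro:structure} says that every object of $\LC$ has an open submodule in $\GG$.

\begin{proposition}\label{prop:G}
\begin{enumerate}
\item A module lies in $\GG$ if and only if all its open submodules have finite index. In particular, $\GG$ is closed under extensions, quotients and open submodules.
\item The functors $C\colon\GG\to\CC$ and $V\colon\GG\to\VV$ are exact.
\item The inclusion induces an equivalence $\bE(\VV)\to\bE(\GG)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In a discrete quotient of $G\in\GG$, the image of $C(G)$ is finite. It is the whole quotient, because $V(G)$ has no proper open submodule.

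Conversely, assume that all open submodules of $M$ have finite index. By theorem \ref{intro:structure}, after dividing by a compact submodule, we may assume that $M$ contains a vector module $V$ as an open submodule of finite index. The ideal $\Ann_R(M/V)$ has finite index in $R$, so it lies in no $\pp_v$. By prime avoidance, it contains an element $r$ which acts bijectively on $V$. Then $M=V\oplus\ker(r)$, and $\ker(r)$ is finite.

(2) Let $G'\inflation G\deflation G''$ be a conflation in $\GG$. We have $C(G')=G'\cap C(G)$, so $V(G')\to V(G)$ is injective. By proposition \ref{prop:vector}, it is an inflation whose cokernel is a vector module. This cokernel is the quotient of $G''$ by the image of $C(G)$. Hence, that image is $C(G'')$, and both functors are exact.

(3) Apply additivity to $C(G)\inflation G\deflation V(G)$ and use \eqref{eq:swindle}.
\end{proof}

\subsection{Lattices}

\begin{proposition}\label{prop:discrete}
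Every discrete submodule $D$ of an object $G\in\GG$ lies in $\MM$.
\end{proposition}

\begin{proof}
The map $D\to V(G)$ is proper, so it has finite kernel and discrete image. By corollary \ref{cor:normalform}, we may thus assume that $G=\bR^n\oplus V$ with $V$ an $x$-expanding module. Let $L\subseteq V$ be a compact open $\bZ[[t]]$-submodule and put $D_j=D\cap(\bR^n\oplus x^jL)$ for $j\geq0$. These groups exhaust $D$. The projection $D_0\to\bR^n$ is proper, so $D_0$ is a finitely generated abelian group.

The group $D_j/D_{j-1}$ embeds in $x^jL/x^{j-1}L\cong L/tL$. Hence, the maps $x\colon D_j/D_{j-1}\to D_{j+1}/D_j$ are injections between finite groups of bounded order, and they are bijective for large $j$. It follows that $D$ is finitely generated over $\bZ[\xi]$.

As $D/D_0$ is a torsion group, $D$ has finite rank over $\bZ$. It is therefore killed by a nonzero $h\in\bZ[\xi]$. The ring $R/\Ann_R(D)\subseteq\End_{\bZ[\xi]}(D)$ is finite over $\bZ[\xi]/(h)$, and so has dimension at most one.
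\end{proof}

The next proposition provides a converse.

\begin{proposition}\label{prop:lattice}
Let $D\in\MM$.
\begin{enumerate}
\item There is a proper morphism $D\to D_\infty$ with compact cokernel, where $D_\infty$ is a vector module.
\item Any such morphism is initial among the morphisms from $D$ to vector modules.
\item The resulting functor $(-)_\infty\colon\MM\to\VV$ is exact and vanishes on finite modules. If $D$ is killed by a prime $\pp$ with $\dim R/\pp=1$, then $D_\infty=\bigoplus_{v\mid\pp}F_v\otimes_RD$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ring $\overline R=R/\Ann_R(D)$ has finitely many places. Choose $x\in R$ with $|x|_v>1$ at all the non-archimedean ones. Let $\pp\supseteq\Ann_R(D)$ be a prime with $\dim R/\pp=1$. Every valuation ring of the global field $\kappa(\pp)$ which contains $x$ also contains $R/\pp$, so $R/\pp$ is integral over $\bZ[\xi]$. The other prime quotients of $\overline R$ are finite. Hence, $\overline R$ is finite over $\bZ[\xi]$, and $D$ is a finitely generated torsion $\bZ[\xi]$-module. By lemma \ref{lem:examples},
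\begin{equation}\label{eq:Dinfty}D_\infty=(\bR\otimes_\bZ D)\oplus(\bL\otimes_{\bZ[\xi]}D)\end{equation}
is a vector module.

Choose a finitely generated $\bZ[t]$-submodule $\Gamma\subseteq D[\xi^{-1}]$ with $\Gamma[t^{-1}]=D[\xi^{-1}]$. Then $L=\bZ[[t]]\otimes_{\bZ[t]}\Gamma$ is a compact open subgroup of $\bL\otimes D$, and the quotient $(\bL\otimes D)/L\cong D[\xi^{-1}]/\Gamma$ is a torsion group.

The modules $D$ and $\Gamma$ glue to a coherent sheaf on $\mathbb P^1_\bZ$. The kernel $D_0$ and the cokernel of $D\to D[\xi^{-1}]/\Gamma$ are its cohomology groups, so they are finitely generated. Hence, the cokernel is finite and $\bR\otimes D_0=\bR\otimes D$.

Consider the open subgroup $H=(\bR\otimes D)\oplus L$ of $D_\infty$. Its preimage in $D$ is $D_0$. The map $D_0\to H$ is proper with compact cokernel, as this holds for $D_0\to\bR\otimes D_0$. The map $D/D_0\to D_\infty/H$ is injective with finite cokernel. This proves (1).

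(2) Let $j\colon D\to W$ be as in (1) and let $f\colon D\to V$ be a morphism to a vector module. As $V$ has no nonzero compact submodules, $f$ vanishes on $\ker j$ and has at most one extension to $W$. The pushout of $j(D)\inflation W$ along $f$ gives a conflation $V\inflation P\deflation W/j(D)$ in $\GG$ with compact third term. By proposition \ref{prop:G}, the map $V\to V(P)$ is an isomorphism. The composition $W\to P\to V(P)\cong V$ extends $f$.

(3) Given a short exact sequence in $\MM$, we can use the same $x$ for its three terms. Exactness then follows from \eqref{eq:Dinfty} by flatness. If $D$ is finite, then $D\to0$ is as in (1). If $D$ is killed by $\pp$, then its $R/\pp$-torsion is finite, and its torsion-free quotient is commensurable with a free module over the $S$-integers. Hence, $D\to\bigoplus_{v\mid\pp}F_v\otimes_RD$ is as in (1).
\end{proof}

\subsection{Extending morphisms to vector modules}

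\begin{lemma}\label{lem:extend}
Let $P'\subseteq P$ be abstract $A$-modules with $P/P'$ finitely generated, and let $f\colon P'\to V$ be an $A$-linear map to a vector module. There is an inflation $V\inflation V'$ of vector modules such that $P'\to V'$ extends to an $A$-linear map $P\to V'$.
\end{lemma}

\begin{proof}
By corollary \ref{cor:normalform}, we may assume that $V$ is real or $x$-expanding. In the first case, put $\Lambda_0=\bR$ and $\Lambda=\bR\otimes_\bZ R$. In the second case, put $\Lambda_0=\bL$ and $\Lambda=\bL\otimes_{\bZ[\xi]}R$. The ring $\Lambda$ is noetherian and flat over $R$, and $V$ is a $\Lambda\otimes_RA$-module of finite length over $\Lambda_0$.

Let $Q$ be the pushout of $V\leftarrow\Lambda\otimes_RP'\hookrightarrow\Lambda\otimes_RP$. It contains $V$ and is finitely generated over $\Lambda$. Put $I=\Ann_\Lambda(V)$. By the Artin--Rees lemma, $V$ embeds in $V'=Q/I^nQ$ for large $n$. The ring $\Lambda/I$ embeds in a finite power of $V$, so it has finite length over $\Lambda_0$, and hence so does $V'$. Thus $V'$ is real or $x$-expanding, and $P\to Q\to V'$ is the required extension.
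\end{proof}

\section{The localization sequence}\label{sec:localization}

In this section, we exhibit the Serre quotient $\DD/\MM$ as a quotient of $\LC$ by a percolating subcategory, and we deduce theorem \ref{intro:K}.

\subsection{A percolating subcategory}

\begin{construction}
Let $M\in\LC$. The open submodules $U\subseteq M$ with $U\in\GG$ are coinitial among all open submodules, and any two of them are commensurable (proposition \ref{prop:G}). The quotients $M/U$ therefore form a cofiltered system of isomorphisms in $\DD/\MM$. We write $\pi(M)$ for its limit. A morphism $f\colon M\to M'$ induces maps $M/(U\cap f^{-1}U')\to M'/U'$, and we obtain an additive functor
\[\pi\colon\LC\to\DD/\MM\]
which extends the quotient functor on $\DD$. Let $\NN$ and $\FF$ be the full subcategories of $\LC$ given by the conditions $M/U\in\MM$ and $M/U\in\modd A$, respectively. Thus $\GG\subseteq\NN\subseteq\FF$, and $\NN$ is the kernel of $\pi$.
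\end{construction}

\begin{proposition}\label{prop:quotient}
\begin{enumerate}
\item The functor $\pi$ is exact. In particular, $\NN$ and $\FF$ are Serre subcategories of $\LC$.
\item The subcategory $\NN\subseteq\LC$ is inflation-percolating.
\item The inclusion $\DD\to\LC$ induces an equivalence $\DD/\MM\to\LC/\NN$ which is exact and has an exact quasi-inverse.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $M'\inflation M\deflation M''$ be a conflation, and let $U\in\GG$ be open in $M$. Its image $U''$ is open in $M''$ and lies in $\GG$. Choose an open submodule $U'\in\GG$ of $M'\cap U$. There is an exact sequence of discrete modules
\[0\to(M'\cap U)/U'\to M'/U'\to M/U\to M''/U''\to0.\]
The first term is a discrete submodule of $U/U'\in\GG$, so it lies in $\MM$ by proposition \ref{prop:discrete}.

(2) Let $f\colon N\to M$ with $N\in\NN$, and let $U\in\GG$ be open in $M$. The submodule $U+f(N)$ is open, hence closed. It is an extension of a quotient of $N$ by $U$, so it lies in $\NN$. Now apply lemma \ref{lem:percolating}.

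(3) By the universal properties of the two quotients, the inclusion and $\pi$ induce exact functors in both directions. Their composition on $\DD/\MM$ is isomorphic to the identity. The deflations $M\deflation M/U$ have kernel in $\NN$. They are therefore invertible in $\LC/\NN$, and they identify the other composition with the identity.
\end{proof}

\begin{remark}
For $A=R=\bZ[x]$, every morphism from an object of $\NN$ to $R$ is zero. Considering a deflation $R\deflation R/\mm$, we see that condition (2) of proposition \ref{prop:Keller} fails for $\NN\subseteq\LC$. For this reason, we pass through the intermediate category $\FF$ below.
\end{remark}

\subsection{Comparing the derived categories}

\begin{lemma}\label{lem:efface}
Let $N\inflation M$ be an inflation with $N\in\NN$ and $M\in\FF$. There is a morphism $M\to G$ with $G\in\GG$ whose restriction to $N$ is an inflation.
\end{lemma}

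\begin{proof}
Choose $C\subseteq U\subseteq M$ as in theorem \ref{intro:structure}. The module $D=M/U$ is finitely generated, and the image $D'\subseteq D$ of $N$ lies in $\MM$. We use lemma \ref{lem:extend} twice.

Applied to $U/C\subseteq M/C$, it gives a map $g_1\colon M\to V_1$ to a vector module whose restriction to $U$ is continuous and proper. As $U$ is open, $g_1$ is continuous. Applied to $D'\subseteq D$ and $D'\to D'_\infty$, it gives a morphism $g_2\colon M\to D\to V_2$ such that $D'\to V_2$ is proper.

The preimage in $N+U$ of a compact subset of $V_2$ consists of finitely many cosets of $U$, and $g_1$ is proper on each of them. Hence, $(g_1,g_2)$ is proper on $N+U$, and thus on $N$. The morphism $M\to V_1\oplus V_2\oplus bM$ is then proper and injective on $N$.
\end{proof}

\begin{proposition}\label{prop:ff}
\begin{enumerate}
\item The functor $\Db(\GG)\to\Db(\NN)$ is an equivalence.
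\item The functors $\Db(\NN)\to\Db(\LC)$ and $\Db(\MM)\to\Db(\DD)$ are fully faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $\GG$ is closed under quotients. Lemma \ref{lem:efface} thus gives condition (1) of proposition \ref{prop:Keller}, both for $\GG\subseteq\NN$ and for $\NN\subseteq\FF$. Taking $M=N$ in the lemma, we also obtain a conflation $N\inflation G\deflation G''$ with $G,G''\in\GG$, for every $N\in\NN$. This proves (1).

Next, let $M\deflation M''$ be a deflation with $M''\in\FF$, and let $U\in\GG$ be open in $M$. The quotient of $M''$ by the image of $U$ is finitely generated. Adding lifts of its generators to $U$ gives an open submodule of $M$ which lies in $\FF$ and maps onto $M''$. Hence, $\FF\subseteq\LC$ satisfies condition (2) of proposition \ref{prop:Keller}, and $\Db(\NN)\to\Db(\FF)\to\Db(\LC)$ is fully faithful.

In the same way, $\modd A\subseteq\DD$ satisfies condition (2). Finally, let $D'\subseteq D$ with $D'\in\MM$ and $D\in\modd A$, and put $I=\Ann_R(D')$. By the Artin--Rees lemma, $D'$ embeds in $D/I^nD\in\MM$ for large $n$. Hence, $\MM\subseteq\modd A$ satisfies condition (1).
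\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
For every localizing invariant $\bE$, there is a fibre sequence
\[\bE(\MM)\xrightarrow{(-)_\infty}\bE(\VV)\to\bE(\LC),\]
where the second map is induced by the inclusion. Up to sign, its boundary map is the composition of $\bE(\pi)$ with the boundary map $\bE(\DD/\MM)\to\Sigma\bE(\MM)$.
\end{theorem}

\begin{proof}
The Serre subcategory $\MM\subseteq\DD$ is inflation-percolating by lemma \ref{lem:percolating}. Theorem \ref{thm:HR} and propositions \ref{prop:quotient} and \ref{prop:ff} give a morphism of fibre sequences
\[\xymatrix{
\bE(\MM)\ar[r]\ar[d] & \bE(\DD)\ar[r]\ar[d] & \bE(\DD/\MM)\ar[d]^{\simeq}\\
\bE(\NN)\ar[r] & \bE(\LC)\ar[r] & \bE(\LC/\NN).
}\]
The left square is therefore cartesian. As $\bE(\DD)=0$, we obtain a fibre sequence $\bE(\MM)\to\bE(\NN)\to\bE(\LC)$ with the stated boundary map. By propositions \ref{prop:G} and \ref{prop:ff}, the map $\bE(\VV)\to\bE(\NN)$ is an equivalence.

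It remains to identify the first map. For $D\in\MM$, the morphism $D\to D_\infty\oplus bD$ is a proper injection with compact cokernel $Q(D)$. The functor $Q\colon\MM\to\CC$ is exact by the $3\times3$ lemma. Thus
\[D\inflation D_\infty\oplus bD\deflation Q(D)\]
is a conflation of exact functors $\MM\to\NN$. By additivity and $\bE(\CC)=0$, the inclusion and $(-)_\infty$ induce homotopic maps $\bE(\MM)\to\bE(\NN)$.
\end{proof}

Together with proposition \ref{prop:vector}, this gives the first sequence of theorem \ref{intro:K}. The second one is a case of the next corollary. For a field $F$ over $R$, we write $G(A_F)=\bK(\modd(F\otimes_RA))$. From now on, sums over $\pp$ run over the primes with $\dim R/\pp=1$, and sums over $\mm$ run over the maximal ideals.

\begin{corollary}\label{cor:main}
There is a fibre sequence
\[\bigoplus_\pp G(A_{\kappa(\pp)})\to\bigoplus_vG(A_{F_v})\oplus\bigoplus_\mm\Sigma G(A_{\kappa(\mm)})\to\bK(\ALC).\]
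Up to sign, the first map is given by extension of scalars and by Quillen's boundary map. The negative $K$-groups of $\ALC$ vanish.
\end{corollary}

\begin{proof}
Let $\MM_0\subseteq\MM$ be the subcategory of finite modules. The quotient $\MM/\MM_0$ is the sum of the categories of $A_\pp$-modules of finite length. By d\'evissage, $\bK(\MM_0)=\bigoplus_\mm G(A_{\kappa(\mm)})$ and $\bK(\MM/\MM_0)=\bigoplus_\pp G(A_{\kappa(\pp)})$.

By proposition \ref{prop:lattice}, the functor $(-)_\infty$ factors through $\MM/\MM_0$, where it induces extension of scalars. The cofibre of $\bK(\MM)\to\bK(\MM/\MM_0)$ is $\Sigma\bK(\MM_0)$. Hence, the cofibre of $\bK(\MM)\to\bK(\VV)$ is the pushout of
\[\bK(\VV)\leftarrow\bK(\MM/\MM_0)\to\Sigma\bK(\MM_0).\]
These three spectra are connective, and so is their pushout.
\end{proof}

\begin{example}
The group $K_0(\RLC)$ is generated by the classes $[F_v]$, subject to one relation $\sum_{v\mid\pp}[F_v]=0$ for every curve $\pp$.
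\end{example}

\section{The id\`ele class group}\label{sec:classgroup}

For the rest of the paper, $A=R$ and $X=\Spec R$. In this section, we describe $K_1(\RLC)$ by explicit generators and relations.

\subsection{Symbols}

An automorphism $g$ of $M\in\RLC$ has a class $[M,g]\in K_1(\RLC)$. These classes are additive on conflations, and they vanish when $M$ is compact or discrete.

\begin{definition}
Let $F$ be a local field, let $\varphi\in X(F)=\Hom(R,F)$ and let $a\in F^\times$. We put $\langle\varphi,a\rangle=[F,a]$, where $R$ acts on $F$ through $\varphi$. For a maximal ideal $\mm$, we put $e_\mm=[\kappa(\mm)((t)),t]$.
\end{definition}

If $\varphi(R)$ is bounded, then $F$ is non-archimedean and $\varphi(R)$ lies in the valuation ring $O_F$. The kernel of the map from $R$ to the residue field $k_F$ is then a maximal ideal, called the \emph{centre} of $\varphi$.

\begin{lemma}\label{lem:symbols}
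\begin{enumerate}
\item Let $F'/F$ be a finite extension and let $\varphi'\in X(F')$ be the image of $\varphi\in X(F)$. Then $\langle\varphi',a\rangle=\langle\varphi,N_{F'/F}(a)\rangle$ for all $a\in F'^\times$.
\item If $\varphi(R)$ is bounded and $\mm$ is the centre of $\varphi$, then $\langle\varphi,a\rangle=\ord_F(a)\,[k_F:\kappa(\mm)]\,e_\mm$.
\item Let $\psi\colon R\to K$ be a homomorphism to a global field, and let $\psi_w\in X(K_w)$ be the induced point for each place $w$ of $K$. Then $\sum_w\langle\psi_w,f\rangle=0$ for all $f\in K^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The identity holds in $K_1(F)=F^\times$, and $\varphi$ gives an exact functor $\modd F\to\RLC$.

(2) Let $\det$ be the universal determinant functor of $\RLC$ \cite[\S4]{Deligne}. It takes values in a Picard groupoid with $\pi_1=K_1(\RLC)$. As $K_0$ and $K_1$ vanish for $\CC$ and $\DD$, there are trivializations $c_M$ of $\det M$ for compact $M$, and $d_M$ for discrete $M$. Both families are compatible with isomorphisms and conflations. For a finite module $N$, define $\varepsilon(N)\in K_1(\RLC)$ by $c_N=\varepsilon(N)\cdot d_N$. This is additive on short exact sequences.

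A compact open submodule $L\subseteq M$ gives a trivialization $\tau_L=c_L\otimes d_{M/L}$ of $\det M$. For a compact open submodule $L'\subseteq L$, we have $\tau_L=\varepsilon(L/L')\cdot\tau_{L'}$. If $g$ is an automorphism of $M$ with $gL\subseteq L$, then $\tau_{gL}\circ\det(g)=\tau_L$, so that $[M,g]=\varepsilon(L/gL)$. In particular, $e_\mm=\varepsilon(\kappa(\mm))$, and $\langle\varphi,a\rangle=\varepsilon(O_F/aO_F)$ for nonzero $a\in O_F$. The formula follows.

(3) Let $S$ be a finite non-empty set of places of $K$, containing the archimedean ones, such that $\psi(R)$ and $f^{\pm1}$ lie in the ring $O_S$ of $S$-integers. The terms with $w\notin S$ vanish by (2). Multiplication by $f$ is an automorphism of the conflation $O_S\inflation\prod_{w\in S}K_w\deflation Q$, in which $O_S$ is discrete and $Q$ is compact. Hence, the remaining terms add up to zero.
\end{proof}

\subsection{The first \texorpdfstring{$K$}{K}-group}

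For $f\in\kappa(\pp)^\times$, let
\[\divi(f)=\sum_w\ord_w(f)\,[k_w:\kappa(\mm_w)]\cdot\mm_w\ \in\ \bigoplus_\mm\bZ,\]
where $w$ runs over the places of the global field $\kappa(\pp)$ at which $R$ is bounded, and $\mm_w$ is the centre. We define
\[\widetilde C(X)=\coker\Bigl(\bigoplus_\pp\kappa(\pp)^\times\to\bigoplus_\mm\bZ\oplus\bigoplus_vF_v^\times\Bigr),\qquad f\mapsto\bigl(\divi(f),(f)_{v\mid\pp}\bigr).\]
Wiesend's class group $C(X)$ is defined by the same formula, using only the algebraic places \cite{Wiesend,KerzSchmidt}. The transcendental places do not occur in the relations, so $\widetilde C(X)$ is the direct sum of $C(X)$ and their groups $F_v^\times$. Hence, the following statement implies theorem \ref{intro:K1}.

\begin{theorem}\label{thm:K1}
The assignments $\mm\mapsto e_\mm$ and $(a\in F_v^\times)\mapsto[F_v,a]$ define an isomorphism $\Theta\colon\widetilde C(X)\to K_1(\RLC)$.
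\end{theorem}

\begin{proof}
The map $\Theta$ is well defined by lemma \ref{lem:symbols}. The definition of $\widetilde C(X)$ and theorem \ref{thm:main} give exact sequences
\begin{gather*}
\ker(\divi)\to\bigoplus_vF_v^\times\to\widetilde C(X)\to\coker(\divi)\to0,\\
K_1(\MM)\to\bigoplus_vF_v^\times\to K_1(\RLC)\xrightarrow{\partial}\ker\bigl(K_0(\MM)\to K_0(\VV)\bigr)\to0.
\end{gather*}
We compare them using Quillen's exact sequence
\[K_1(\MM)\to\bigoplus_\pp\kappa(\pp)^\times\xrightarrow{\divi}\bigoplus_\mm\bZ\to K_0(\MM)\to\bigoplus_\pp\bZ.\]
As $(-)_\infty$ factors through $\MM/\MM_0$, the groups $K_1(\MM)$ and $\ker(\divi)$ have the same image in $\bigoplus_vF_v^\times$. Every curve has a place, so $\bigoplus_\pp\bZ\to K_0(\VV)=\bigoplus_v\bZ$ is injective. Hence, $\mm\mapsto[\kappa(\mm)]$ identifies $\coker(\divi)$ with the target of $\partial$.

The functor $\pi$ sends the automorphism defining $e_\mm$ to the endomorphism $t$ of $\kappa(\mm)((t))/\kappa(\mm)[[t]]$. This endomorphism is surjective with kernel $\kappa(\mm)$. Thus $\partial(e_\mm)=\pm[\kappa(\mm)]$, with a sign that does not depend on $\mm$. The five lemma now shows that $\Theta$ is an isomorphism.
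\end{proof}

\section{Class field theory}\label{sec:CFT}

In this section, $R$ is a domain, and we prove theorem \ref{intro:CFT}. We fix $m\geq1$ and write $H^1(-)$ for $H^1_{\text{\'et}}(-,\bZ/m)$. We freely use the class field theory of local and global fields, normalized so that uniformizers correspond to arithmetic Frobenius elements.

\subsection{The reciprocity map and continuous characters}

\begin{definition}\label{def:continuous}
A homomorphism $\chi\colon K_1(\RLC)\to\bZ/m$ is a \emph{continuous character} if the following conditions hold for every local field $F$ and every $\varphi\in X(F)$.
\begin{enumerate}
\item The map $a\mapsto\chi\langle\varphi,a\rangle$ is continuous on $F^\times$.
\item The point $\varphi$ has a neighbourhood $W\subseteq X(\overline F)$ such that $\chi\langle\varphi',a\rangle=\chi\langle\varphi,N_{F'/F}(a)\rangle$ for all finite extensions $F'\subseteq\overline F$ of $F$, all $\varphi'\in W\cap X(F')$ and all $a\in F'^\times$.
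\end{enumerate}
Here, $X(\overline F)$ carries the topology given by the absolute value of $\overline F$.
\end{definition}

By lemma \ref{lem:symbols}, condition (2) says that the value of $\chi$ does not change when $\varphi$, seen as a point over $F'$, is replaced by $\varphi'$.

\begin{proposition}\label{prop:rho}
There is a unique homomorphism $\rho\colon K_1(\RLC)\to\piab(X)$ with $\rho\langle\varphi,a\rangle=\varphi_*\rec_F(a)$. For every $\alpha\in H^1(X)$, the character $\alpha\circ\rho$ is continuous.
\end{proposition}

\begin{proof}
The symbols generate $K_1(\RLC)$ by theorem \ref{thm:K1}, which gives uniqueness. We define $\rho$ on $\widetilde C(X)$ by $\mm\mapsto\Frob_\mm$ and by the local Artin maps on the groups $F_v^\times$. The relations are respected by Artin's reciprocity law for the fields $\kappa(\pp)$.

If $\varphi(R)$ is bounded, then the required formula follows from lemma \ref{lem:symbols}(2). Otherwise, $F$ is a finite extension of $F_v$ for a place $v$ of $R$. The formula then follows from lemma \ref{lem:symbols}(1) and the compatibility of the Artin map with norms.

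The character $\alpha\circ\rho$ clearly satisfies condition (1). For (2), consider the difference of $\alpha$ and the constant class $\varphi^*\alpha$ in $H^1(X\otimes_\bZ F)$. The corresponding torsor $Z$ has an $F$-point over $\varphi$. As $Z$ is locally standard \'etale, this point is given by a simple root of a polynomial whose coefficients are regular functions near $\varphi$. By Hensel's lemma (or the implicit function theorem, in the archimedean case), $Z$ has an $F'$-point over every $\varphi'\in X(F')$ which is close enough to $\varphi$. The required closeness does not depend on $F'$. For such $\varphi'$, the class $\varphi'^*\alpha$ is the restriction of $\varphi^*\alpha$ to $F'$, and (2) follows.
\end{proof}

Let $\chi$ be a continuous character. A homomorphism $R\to R'$ of finitely generated domains gives a restriction functor $R'\text{-}\LC\to\RLC$, and hence a continuous character of $K_1(R'\text{-}\LC)$, which we again denote by $\chi$. If $\mm'$ is a maximal ideal of $R'$ over $\mm$, then
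\begin{equation}\label{eq:pullback}\chi(e_{\mm'})=[\kappa(\mm'):\kappa(\mm)]\,\chi(e_\mm).\end{equation}

Let $\psi\colon R\to K$ be a homomorphism to a global field. By lemma \ref{lem:symbols}, the formula $(a_w)_w\mapsto\sum_w\chi\langle\psi_w,a_w\rangle$ defines a continuous character of the id\`ele class group of $K$, and thus a class
\[\chi_\psi\in H^1(K).\]
If $\psi_w$ is bounded with centre $\mm$, then $\chi_\psi$ is unramified at $w$ and $\chi_\psi(\Frob_w)=[k_w:\kappa(\mm)]\,\chi(e_\mm)$.

\begin{lemma}\label{lem:determined}
A continuous character $\chi$ which vanishes on all the classes $e_\mm$ is zero.
\end{lemma}

\begin{proof}
By Chebotarev's theorem, all classes $\chi_\psi$ vanish. Let $\varphi\in X(F)$, let $k$ be the prime field of $F$, and let $K\subseteq F$ be a dense global subfield. The point $\varphi$ lies over the generic point of the $k$-variety $Z=\Spec(k\cdot\varphi(R))$. As $k$ is perfect, a dense open subset of $Z$ has an \'etale map to an affine space $\math$\mathbb A^e_k$. On $F$-points, this map is a local homeomorphism at $\varphi$.

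Hence, there are points $\varphi'\in Z(F)\subseteq X(F)$ arbitrarily close to $\varphi$ whose coordinates in $F^e$ lie in $K$. Such a point takes values in a finite extension of $K$ inside $F$, so it is of the form $\psi_w$. Thus $\chi\langle\varphi',-\rangle=0$, and $\chi\langle\varphi,-\rangle=0$ by continuity.
\end{proof}

\subsection{Wild ramification}

Let $R$ have characteristic $p$. We will fibre $X$ in curves whose branches at infinity all stay close to a single compact set of local points. For this, we use the following explicit polynomials, in the spirit of the Fekete--Szeg\H{o} theorem with splitting conditions (see \cite{Rumely}). In this subsection, $F=\bF_p((x^{-1}))$, and $J\subseteq F$ is the compact set $\{r\in F\mid |r|\leq|x|^2\}$.

\begin{lemma}\label{lem:capacity}
For every $\epsilon>0$, there is a non-constant monic polynomial $P$ with coefficients in $\bF_p[x]$ such that every $y\in\overline F$ with $|P(y)|\leq1$ satisfies $\dist(y,J)\leq\epsilon$.
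\end{lemma}

\begin{proof}
Put $q(y)=y(y-x^2)/x$, and let $q_n$ be the $n$-th iterate of $q$. The polynomials $P_n=x^{2^n-1}q_n$ satisfy $P_0=y$ and $P_{n+1}=P_n\cdot(P_n-x^{2^n+1})$, so they are monic over $\bF_p[x]$. It suffices to show that $|q_n(y)|\leq|x|^2$ implies $\dist(y,J)\leq|x|^{2-n}$. This is clear for $n=0$.

Assume that it holds for $n$, and let $|q_{n+1}(y)|\leq|x|^2$. Then $|q(y)-r|\leq|x|^{2-n}$ for some $r\in J$. By Hensel's lemma, applied to $Z^2-Z-r/x^3$, the polynomial $q-r$ has two roots $r_1,r_2\in J$ with $|r_1-r_2|=|x|^2$. We have $|y-r_1|\,|y-r_2|\leq|x|^{3-n}$. One of the two factors is at least $|x|^2$, so the other is at most $|x|^{1-n}$.
\end{proof}

In the next proof, the first two steps remove the ramification along the fibres. The third step is Wiesend's induction over a fibration in curves (see \cite{Wiesend,KerzSchmidt}).

\begin{proposition}\label{prop:trivialize}
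Let $R$ be a finitely generated domain of characteristic $p$ and let $\chi$ be a continuous character of $K_1(\RLC)$. There is a finitely generated domain $R'\supseteq R$, algebraic over $R$, such that $\chi(e_{\mm'})=0$ for all maximal ideals $\mm'$ of $R'$.
\end{proposition}

\begin{proof}
We argue by induction on $d=\dim R$. If $d=0$, then $R$ is a finite field, and we take its extension of degree $m$. Let $d\geq1$. By Noether normalization, $R$ is finite over a polynomial subring $\bF_p[x,y_1,\dots,y_{d-1}]$. We say that $\varphi\in X(\overline F)$ \emph{lies over} $r\in\overline F{}^{d-1}$ if $\varphi(x)=x$ and $\varphi(y_i)=r_i$ for all $i$.

\emph{Step 1.} We claim that there are an $\epsilon>0$ and a finite extension $F_1\subseteq\overline F$ of $F$ with the following property. If $F'\subseteq\overline F$ is finite over $F_1$, and $\varphi\in X(F')$ lies over a point within distance $\epsilon$ of $J^{d-1}$, then $\chi\langle\varphi,-\rangle$ vanishes on $F'^\times$.

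Fix $r\in J^{d-1}$. Only finitely many points $\varphi\in X(\overline F)$ lie over $r$. By local class field theory and lemma \ref{lem:symbols}(1), there is a finite extension $F_r$ of $F$ over which all of them are defined and on which all the characters $\chi\langle\varphi,-\rangle$ vanish. Let $W_r$ be the union of the neighbourhoods which definition \ref{def:continuous} provides for these points of $X(F_r)$.

There is a ball $B_r\subseteq\overline F{}^{d-1}$ around $r$ such that $W_r$ contains all points lying over $B_r$. Indeed, embed $X$ in an affine space by generators of $R$ which include $x$ and the $y_i$. Each generator satisfies a monic equation over the polynomial subring. By continuity of roots, a point lying over an $r'$ near $r$ is close to one of the finitely many tuples of roots of these equations at $r$. As $X(\overline F)$ is closed, only the tuples in $X(\overline F)$ occur once $r'$ is close enough to $r$.

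Finitely many of the balls $B_r$ cover the compact set $J^{d-1}$. We take for $\epsilon$ a number smaller than all their radii, and for $F_1$ the compositum of the corresponding fields $F_r$. This proves the claim.

\emph{Step 2.} By Krasner's lemma and the equality $F^{1/p^n}=F(x^{1/p^n})$, there is a finite normal extension $K_1\subseteq\overline F$ of $\bF_p(x)$ with $F_1\subseteq K_1F$. Let $B_1$ be the integral closure of $\bF_p[x]$ in $K_1$. Embed $K_1$ in an algebraic closure of $\Frac R$, and let $R_1$ be the subring generated by $R$ and $B_1$. Let $P$ be as in lemma \ref{lem:capacity} and put $z_i=P(y_i)$. Then $R_1$ is finite over the polynomial ring $\bF_p[x,z_1,\dots,z_{d-1}]$.

Let $\psi\colon R_1\to K$ be a homomorphism to a global field such that all $\psi(z_i)$ are algebraic over $\bF_p$. We claim that $\chi_\psi$ is unramified at every place $w$ of $K$.

If $|\psi(x)|_w\leq1$, then $\psi_w$ is bounded, and the claim holds. Otherwise, $K_w$ is a finite extension of $F$ via $x\mapsto\psi(x)$, and we embed it in $\overline F$. As $\psi(x)$ is transcendental, $\psi$ is injective on $B_1$. Since $K_1$ is normal, $K_w$ contains $K_1$ and hence $F_1$. Moreover, $|P(\psi(y_i))|\leq1$, so each $\psi(y_i)$ is within distance $\epsilon$ of $J$. By step 1, the local component of $\chi_\psi$ at $w$ vanishes.

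\emph{Step 3.} Let $\Omega$ be the algebraic closure of $\bF_p(z_1,\dots,z_{d-1})$ in an algebraic closure of $\Frac R_1$. Let $\Gamma_\Omega$ be the smooth projective curve over $\Omega$ with function field $\Omega\cdot\Frac R_1$. Let $\Gamma'_\Omega\to\Gamma_\Omega$ be its maximal connected abelian \'etale covering of exponent dividing $m$. This covering is finite, since $H^1(\Gamma_\Omega)$ is finite. Choose a dense affine open subset of $\Gamma_\Omega$ on which the elements of $R_1$ are regular, and an $\Omega$-point of its preimage in $\Gamma'_\Omega$.

We spread out these data over the spectrum $S$ of a finitely generated subring of $\Omega$ containing the $z_i$. We obtain
\begin{itemize}
\item a finite \'etale morphism $\Gamma'\to\Gamma$ of smooth projective curves over $S$ with geometrically connected fibres,
\item an affine open subset $Y\subseteq\Gamma$ whose coordinate ring contains $R_1$, and
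\item a section $\sigma\colon S\to Y'$, where $Y'\subseteq\Gamma'$ is the preimage of $Y$.
\end{itemize}

Let $b\in S$ be a closed point, and let $\psi$ be the map from $R_1$ to the function field of $\Gamma_b$. By step 2, $\chi_\psi$ is a character of $\pi_1(\Gamma_b)$. Its pullback to $\pi_1(\Gamma_\Omega)$ along the specialization map vanishes on $\pi_1(\Gamma'_\Omega)$, by the choice of $\Gamma'_\Omega$. The specialization map $\pi_1(\Gamma'_\Omega)\to\pi_1(\Gamma'_{\bar b})$ is surjective \cite[expos\'e X, \S2]{SGA1}. Hence, $\chi_\psi$ vanishes on $\pi_1(\Gamma'_{\bar b})$, and its restriction to $\pi_1(\Gamma'_b)$ factors through the absolute Galois group of $\kappa(b)$. This gives
\begin{equation}\label{eq:section}\chi(e_y)=[\kappa(y):\kappa(b)]\,\chi(e_{\sigma(b)})\end{equation}
for every closed point $y\in Y'_b$.

The scheme $S$ has dimension $d-1$. Apply the induction hypothesis to the pullback of $\chi$ along $S\xrightarrow{\sigma}Y'\to X$. We obtain a dominant generically finite morphism $S'\to S$ of integral affine schemes such that $\chi$ vanishes at all closed points of $S'$. The affine scheme $Y'\times_SS'$ is integral, since $Y'\to S$ is smooth with geometrically irreducible fibres. It is dominant and generically finite over $X$. By \eqref{eq:pullback} and \eqref{eq:section}, $\chi$ vanishes at all its closed points.
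\end{proof}

\subsection{Proof of the existence theorem}

We need two published results. The first is the existence theorem for Wiesend's class group.

\begin{theorem}[\cite{Wiesend,KerzSchmidt}]\label{thm:Wiesend}
Let $R$ be a regular finitely generated domain of characteristic zero. Let $\chi\colon C(X)\to\bZ/m$ be a homomorphism which is continuous on each group $F_v^\times$. There is an $\alpha\in H^1(X)$ with $\alpha(\Frob_\mm)=\chi(\mm)$ for all $\mm$.
\end{theorem}

For the second, let $f$ be a $\bZ/m$-valued function on the closed points of $X$. For a morphism $Y\to X$ of finite type and a closed point $y\in Y$ over $\mm$, put $f_Y(y)=[\kappa(y):\kappa(\mm)]\,f(\mm)$. We call $f_Y$ \emph{algebraic} if it is given by the Frobenius values of a class in $H^1(Y)$.

\begin{theorem}[{\cite[theorem 2.5]{Drinfeld}}]\label{thm:Drinfeld}
Let $R$ be a regular finitely generated domain of characteristic $p$. Assume that $f_Y$ is algebraic whenever $Y$ is a regular curve, and that $f_{X'}=0$ for some dominant \'etale morphism $X'\to X$. Then $f$ is algebraic.
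\end{theorem}

This is the rank one case of Drinfeld's theorem, for which tameness on the curves over $X'$ would suffice. To apply it, one embeds $\bZ/m$ in the units of an $\ell$-adic field with $\ell\neq p$. The resulting character of $\pi_1(X)$ takes values in $\bZ/m$ by Chebotarev's theorem.

\begin{proof}[Proof of theorem \ref{intro:CFT}]
The first statement is part of proposition \ref{prop:rho}. By the same proposition, $\alpha\mapsto\alpha\circ\rho$ maps $H^1(X)$ to the group of continuous characters. This map is injective by Chebotarev's theorem, since $\rho(e_\mm)=\Frob_\mm$.

Let $\chi$ be a continuous character. By lemma \ref{lem:determined}, it suffices to find an $\alpha\in H^1(X)$ with $\alpha(\Frob_\mm)=\chi(e_\mm)$ for all $\mm$. In characteristic zero, this follows from theorems \ref{thm:K1} and \ref{thm:Wiesend}.

In characteristic $p$, we apply theorem \ref{thm:Drinfeld} to $f(\mm)=\chi(e_\mm)$. Let $Y\to X$ be a morphism from a connected regular curve, and let $\psi$ be the map from $R$ to its function field. The class $\chi_\psi$ is unramified on $Y$ and its Frobenius values are given by $f_Y$. Thus $f_Y$ is algebraic.

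Now let $R'$ be as in proposition \ref{prop:trivialize}. After replacing $\Spec R'$ by a dense open subset, we can factor $\Spec R'\to X$ as a finite radicial surjection $\Spec R'\to X'$ followed by a dominant \'etale morphism $X'\to X$. The first map is a bijection on closed points and preserves their finite residue fields. Hence $f_{X'}=0$, and $f$ is algebraic.
\end{proof}

\begin{remark}\label{rem:wild}
The analogue of theorem \ref{thm:Wiesend} fails for $X=\mathbb A^2_{\bF_p}$ and $m=p$. Enumerate the curves in $X$. Choose polynomials $f_n$ and closed points $\mm_n$ inductively, as follows. The polynomial $f_n$ has degree prime to $p$, and it vanishes on the first $n$ curves and at $\mm_1,\dots,\mm_{n-1}$. Its Artin--Schreier class $\alpha_n$ is then nonzero, and we choose $\mm_n$ with $\alpha_n(\Frob_{\mm_n})\neq0$.

The series $\sum_nc_n\alpha_n$ with $c_n\in\bZ/p$ define uncountably many characters of $C(X)$, each of them continuous on every $F_v^\times$. The group $H^1(X)$, however, is countable. By theorem \ref{intro:CFT}, a character of $C(X)$ comes from a covering precisely when it extends continuously to all of $K_1(\RLC)$.
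\end{remark}

\end{document}
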